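\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{hypothesis}[thm]{Hypothesis}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\type}{type}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
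\newcommand{\sC}{\mathscr{C}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_g}
\newcommand{\PM}{\mathrm{P}\overline{\mathcal{M}}_g}
\newcommand{\Anc}{\mathscr{A}nc_g}
\newcommand{\ST}{\overline{\mathrm{ST}}}

\title{\textbf{Toric charts for relatively polarized curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halpern-Leistner, Fernandez Herrero, Inchiostro and Stephens introduced stacks of
relatively polarized twisted curves whose good moduli space is $\overline{M}_g$. We give
a short proof of their main theorem by writing down equations. \'Etale locally over the
stack of stable curves, these stacks are torus quotients of affine schemes with two
equations for each node, so the theorem becomes a computation of invariant monomials.
The equations also show that the original statement needs one further condition on the
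allowed types of rational bridges. We prove that this condition is necessary and
sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

After base change, a one-parameter family of smooth curves has a single stable limit
\cite{DM}. It has many semistable limits, obtained by inserting chains of rational curves,
or \emph{rational bridges}, at the nodes. Such limits are needed to degenerate vector
bundles \cite{Gieseker}, and maps to stacks also call for orbifold structure at the nodes
\cite{AV}. The resulting stack of semistable twisted curves is far from separated.
Halpern-Leistner, Fernandez Herrero, Inchiostro and Stephens \cite{HFIS} found that it
behaves much better once the curves carry a line bundle and a cosection. We begin with
their definitions.

\begin{defn}[Anchored curves]
The stack $\Anc$ classifies families of triples $(\sC,\cL,s)$, with $\sC$ a semistable
twisted curve of genus $g$, $\cL$ a line bundle and $s\colon\cL\to\cO_\sC$ a cosection,
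such that:
\begin{enumerate}[(a)]
\item each stabilizer of $\sC$ acts faithfully on $\cL$;
\item locally on the base, a positive power of $\cL$ descends to the coarse curve and is
ample relative to the stabilization;
\item in each fiber, $s$ is generically nonzero on every \emph{stable component}, that
is, on every component that the stabilization does not contract.
\end{enumerate}
\end{defn}

We view $s$ as a section of $\cL^{-1}$, and we always divide orders of vanishing by the
order of the stabilizer. Orient a rational bridge $\sR\subset\sC$ by naming its end
points $p_-$ and $p_+$, and let $\ord_\pm(\sR)$ be the order of $s$ at $p_\pm$ on the
adjacent stable component. These numbers are positive, because (b) forces $s|_\sR=0$.

\begin{defn}[Relatively polarized curves]
The substack $\PM\subset\Anc$ is defined by asking that, in each geometric fiber,
$\deg\cL=0$ and every bridge satisfies
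\[
\ord_\pm(\sR)\le 1,\qquad \ord_-(\sR)+\ord_+(\sR)=\deg(\cL|_\sR).
\]
If $d_1,\dots,d_h$ are the degrees of $\cL$ on the components of $\sR$, starting from
$p_-$, then
\[
\type(\sR):=\{a_0<\dots<a_h\},\qquad a_i=-\ord_-(\sR)+d_1+\dots+d_i .
\]
\end{defn}

Call a finite set $J\subset[-1,1]\cap\bQ$ \emph{two-sided} if $\min J<0<\max J$. Types
are two-sided, and they change sign when the orientation is reversed.

\begin{hypothesis}\label{H}
$\cB$ is a collection of two-sided sets that is closed under $J\mapsto -J$, under unions
of two members, and under passing to two-sided subsets.
\end{hypothesis}

Let $\PM^\cB\subset\PM$ be the substack where every bridge has type in $\cB$. Our purpose
is to give a direct proof of the main result \cite[Thm.~1.0.7]{HFIS}, in the following
sharp form.

\begin{thm}\label{T:main}
Let $\cB$ satisfy Hypothesis~\ref{H}, and consider the condition
\begin{equation}\tag{$*$}\label{E:star}
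J\in\cB\ \Longrightarrow\ J\cup\{0\}\in\cB .
\end{equation}
\begin{enumerate}[(1)]
\item $\PM^\cB$ is open in $\Anc$ and $\Theta$-complete. It is bounded if $\cB$ is finite.
\item If \eqref{E:star} holds, then $\PM^\cB$ is $S$-complete, and for finite $\cB$ the
morphism $\PM^\cB\to\overline{M}_g$ is a good moduli space.
\item If \eqref{E:star} fails, then $\PM^\cB$ is not $S$-complete, and for finite $\cB$
it has no separated good moduli space.
\end{enumerate}
\end{thm}

In \cite{HFIS} the conclusions of (2) are stated without \eqref{E:star}. By (3), we
recover that statement in every case in which it is true. The source of \eqref{E:star}
is that a node carrying no bridge has to be given the type $\{0\}$ in the union formula
of \cite[Lem.~3.4.1]{HFIS}.

\begin{example}
The collection $\cB=\{\{-1,1\}\}$ satisfies Hypothesis~\ref{H}. Smooth a stable curve
with one node, using the local equation $xy=\pi^2$. Substitute $\pi=\alpha\beta$, blow
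up $(x,y,\alpha)$, and let $s$ be the inclusion of the exceptional ideal. Where
$\alpha\neq0$ the curve is stable. Where $\alpha=0$ it has a bridge, the plane conic
$X_1X_2=\beta^2X_0^2$. Its type is $\{-1,1\}$ for $\beta\neq0$, but it is
$\{-1,0,1\}\notin\cB$ at $\alpha=\beta=0$. This family violates $S$-completeness.
\end{example}

The argument in \cite{HFIS} first proves that the whole of $\Anc$ is $\Theta$- and
$S$-complete, using resolutions, sequences of Atiyah flops, twisted stable maps and a
formal gluing theorem for stacks. It then follows types in families, proves integrality
by derived deformation theory, and applies the existence theorem for good moduli spaces
\cite{AHH}. We need none of these steps. In particular, we neither use nor reprove the
completeness of $\Anc$.

Instead we exhibit charts. Take a finite set $\Lambda=-\Lambda\subset[-1,1]\cap\bQ$
containing $0$, write its elements as $a=r_a/b_a$ in lowest terms with $b_a>0$, and let
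$\cP_\Lambda\subset\PM$ be the substack where all types are contained in $\Lambda$. We
show that $\cP_\Lambda$ is obtained locally from $\Mbar$ by adjoining, for each node
$xy=f$, variables $(t_a)_{a\in\Lambda}$ and a unit $c$ subject to
\[
\prod_a t_a^{b_a}=f,\qquad c\prod_{a<0}t_a^{-r_a}=\prod_{a>0}t_a^{r_a},
\]
and dividing by a torus. The type of the bridge is $\{a: t_a=0\}$. Every part of
Theorem~\ref{T:main} can be read off from these equations.

The construction has well-known antecedents. The first equation is that of the expanded
degenerations of Gieseker and Li \cite{Gieseker,Li}, in the twisted form of
\cite{AF,ACFW}. Building a polarized degeneration from a convex piecewise linear function
goes back to Mumford \cite{Mumford}; see also \cite{Alexeev}. Presenting a polarized
orbifold as a stacky Proj is the viewpoint of \cite{AH}, and toric stacks occur as moduli
of bundles on rational chains in \cite{MT}. That the type determines a polarized bridge
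is due to \cite[\S3.1]{HFIS}; we include the short argument.

\subsection*{Notation and conventions}

The ground field $k$ has characteristic $0$, the genus is $g\ge2$, and $\kappa$ denotes
an algebraically closed extension of $k$. Twisted curves are balanced and unmarked.
Quotients $Z/G$ are stack quotients. For a DVR $R$ with uniformizer $\pi$, put
\[
\Theta_R=\bA^1_R/\bG_m,\qquad
\ST_R=\Spec\big(R[\alpha,\beta]/(\alpha\beta-\pi)\big)/\bG_m,
\]
where $\alpha,\beta$ have weights $1,-1$. A stack is $\Theta$-complete (resp.\
$S$-complete) if maps to it extend uniquely across the closed point $\mathfrak{o}$ of
every $\Theta_R$ (resp.\ $\ST_R$). We use the following standard results.

\begin{enumerate}[(F1)]
\item The stack $\fM$ of semistable twisted curves of genus $g$ is algebraic and smooth.
Over $\kappa$, a twisted curve is determined up to isomorphism over its coarse curve by
the orders of its stabilizers. Its locally trivial first-order deformations are those of
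the coarse curve. See \cite{Olsson} and \cite[\S3]{ACV}.
\item The stack $\cQ$ of \emph{all} triples $(\sC,\cL,s)$ with $\sC$ in $\fM$ is
algebraic and locally of finite type, being the stack of maps from the universal curve to
$\bA^1/\bG_m$ \cite[Thm.~1.2]{HR}.
\item If $N\to C$ is \'etale and is an isomorphism over a closed subscheme $\Sigma$, then
stacks, quasi-coherent sheaves and their morphisms can be glued from $N$ and
$C\setminus\Sigma$ along $N\setminus\Sigma$ \cite[Thms.~A--C]{Rydh}.
\item A finite type stack with affine diagonal and a separated good moduli space is
$\Theta$- and $S$-complete. This is the easy direction of \cite[Thm.~A]{AHH}.
\end{enumerate}

\section{Toric models for nodes}

This section treats a single node. We construct a family of polarized chains over it and
compute its cosections, its fibers and their automorphisms. Fix $\Lambda$ as in the
introduction. We write $q^\pm=\max(\pm q,0)$ and use multi-index notation for
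$t=(t_a)_{a\in\Lambda}$, so that the two equations above become $t^b=f$ and
$c\,t^{r^-}=t^{r^+}$.

\subsection{The standard chain}

For $m=(i,n)\in\bZ^2$ and $a\in\Lambda$, set
\[
\ell_a(m)=r_an-b_ai,\qquad
e_m=x^iz^n\prod_{a}t_a^{\ell_a(m)^+}\ \in\ k[t^{\pm1},x^{\pm1},z^{\pm1}].
\]
Since $\ell_a^+$ is subadditive, the $e_m$ with $n\ge0$ form a basis of a
$k[t]$-subalgebra $E$. We call $n$ the \emph{degree} and $i$ the \emph{weight}. In degree
$0$ we find
\[
E_0=k[t][x,y]/(xy-t^b),\qquad y:=e_{(-1,0)} .
\]
The rays through the vectors $m_a=(r_a,b_a)$ cut the half-plane $n\geq0$ into cones, and
$m\mapsto e_m$ is multiplicative on each cone. Hence $E$ is finitely generated, and each
$e_m$ of positive degree has a power divisible by some $z_a:=e_{m_a}$. The stacky Proj
\[
\sW:=\big(\Spec E\setminus V(E_{>0})\big)/\bG_m
\]
is therefore proper over $\Spec E_0$ and is covered by the open substacks
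$\sW^a=\{z_a\ne0\}$. Its stabilizers act faithfully on $\cO(1)$, and a power of $\cO(1)$
descends to an ample bundle on the coarse space $\operatorname{Proj}E$.

The integer $\ell_d(m_a)$ has the sign of $d-a$. So $E[z_a^{-1}]$ has the $k[t]$-basis
\[
e^a_m:=e_{m+Nm_a}/z_a^N=x^iz^n\,t_a^{\ell_a(m)^+}\prod_{d>a}t_d^{\ell_d(m)}
\qquad(m\in\bZ^2,\ N\gg0).
\]
Choose $m$ with $\ell_a(m)=1$, and put $\eta=e^a_m$ and $\xi=e^a_{-m}$. Then $m,m_a$ is a
basis of $\bZ^2$ and $E[z_a^{-1}]=k[t][z_a^{\pm1},\xi,\eta]/(\xi\eta-t_a)$. Here $z_a$
has degree $b_a$, while $\xi$ and $\eta$ have opposite degrees prime to $b_a$. Thus
\begin{equation}\label{E:chart}
\sW^a=\Spec\big(k[t][\xi,\eta]/(\xi\eta-t_a)\big)/\mu_{b_a}
\end{equation}
is a balanced twisted node with smoothing parameter $t_a$.

Finally, $E[x^{-1}]=k[t][x^{\pm1},z]$ and $E[y^{-1}]=k[t][y^{\pm1},zt^r]$. So
$\sW\to\Spec E_0$ is an isomorphism over $\{x\neq0\}$ and over $\{y\ne0\}$. These two
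open sets lie in $\sW^{\max\Lambda}$ and $\sW^{\min\Lambda}$ respectively, and on them
$\cO(-1)$ is generated by
\begin{equation}\label{E:ends}
e^{\max\Lambda}_{(0,-1)}=z^{-1}\qquad\text{and}\qquad
e^{\min\Lambda}_{(0,-1)}=(zt^r)^{-1}.
\end{equation}

\begin{notn}\label{N:germ}
For a $k$-algebra $A$ and $t\in A^\Lambda$, let $\sW_t$ be the base change of $\sW$.
Suppose that $A$ is Artinian local with residue field $\kappa$, and that $t^b$ is not a
unit. Then $D$ will denote the local ring, at a point over $x=y=0$, of a scheme \'etale
over $A[x,y]/(xy-t^b)$. We write $\sW_D$ for the pullback of $\sW_t$ to $\Spec D$.
\end{notn}

\subsection{Cosections}

The next lemma is where the bound $\ord_\pm\le1$ enters.

\begin{lemma}\label{L:sections}
Let $t\in A^\Lambda$, and decompose $M=H^0(\sW_t,\cO(-1))=\bigoplus_iM_i$ by weight.
\begin{enumerate}[(1)]
\item Taking the coefficients of $e^{\min\Lambda}_{(0,-1)}$ and
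$e^{\max\Lambda}_{(0,-1)}$ identifies $M_0$ with
\[
\{(c_-,c_+)\in A^2: c_-t^{r^-}=c_+t^{r^+}\}.
\]
We write $\sigma(c_-,c_+)$ for the corresponding section.
\item If $c_\pm$ are units, then $\sigma=\sigma(c_-,c_+)$ is invertible away from
$x=y=0$. Moreover, for $i>0$ the $A$-modules $M_i$ and $M_{-i}$ are free on $x^i\sigma$
and $y^i\sigma$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a<a'<a''$, then some monomial in $z_a,z_{a''}$ is divisible by $z_{a'}$, so
$\sW^a\cap\sW^{a''}\subset\sW^{a'}$. Hence sections only have to be matched on
consecutive charts $a<a'$. The elements $x^iz^n\prod_{d>a}t_d^{\ell_d(m)}$ form a basis
of $E[z_a^{-1},z_{a'}^{-1}]$. Thus, with $m=(i,-1)$, an element of $M_i$ is a tuple
$(c_ae^a_m)_a$, with $c_a\in A$, such that
\[
c_a\,t_a^{\ell_a(m)^+}=c_{a'}\,t_{a'}^{\ell_{a'}(m)^-}
\qquad\text{for all consecutive }a<a'.
\]
Now $\ell_a(m)=-b_a(a+i)$ and $|a|\le1$. If $i\ge1$, then all $\ell_a(m)\le0$, so
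$c_{\max\Lambda}$ is arbitrary and determines the other coefficients. If $i\le-1$, then
all $\ell_a(m)\ge0$, and the same holds for $c_{\min\Lambda}$. If $i=0$, the relations
determine the coefficients from both ends towards $a=0$. The only constraint is that the
two values $c_{\min\Lambda}t^{r^-}$ and $c_{\max\Lambda}t^{r^+}$ obtained for $c_0$
agree. This proves (1).

Part (2) follows from \eqref{E:ends}, because $x^i\sigma$ has coefficient $c_+$ on the
last chart and $y^i\sigma$ has coefficient $c_-$ on the first.
\end{proof}

\begin{coroll}\label{C:lift}
In the setting of Notation~\ref{N:germ}, let $I\subsetneq A$ be an ideal. Suppose that
$s\in H^0(\sW_D,\cO(-1))$ restricts to $\sigma(\bar c,1)$ over $A/I$, with $\bar c$ a
unit. Then $s=w\,\sigma(c,1)$ for some $w\in1+ID$ and some lift $c\in A$ of $\bar c$
satisfying $c\,t^{r^-}=t^{r^+}$.
\end{coroll}

\begin{proof}
By flat base change, $s\in M\otimes D$. The completion $\widehat D=A[[x,y]]/(xy-t^b)$ is
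the product of the weight spaces of $A[x,y]/(xy-t^b)$. By properness $M$ is a finitely
presented graded module over the latter ring, so $M\otimes\widehat D=\prod_iM_i$. Expand
$s=\sum s_i$ accordingly. Then $s_0=\sigma(c_-,c_+)$, where $(c_-,c_+)$ lifts
$(\bar c,1)$, and the other $s_i$ restrict to zero over $A/I$.
Lemma~\ref{L:sections}(2), applied over $A$ and over $A/I$, gives
$s-s_0\in I\widehat D\,s_0$. By faithful flatness, $s-s_0\in ID\,s_0$. Take $c=c_-/c_+$.
\end{proof}

Since $b_0=1$, the group $H=\{\lambda\in\bG_m^\Lambda:\lambda^b=1\}$ is a torus. It acts
on $E$, and hence on $(\sW,\cO(1))$, by scaling the $t_a$ and fixing $x$ and $z$. It
also fixes $y$. Let it act on the scheme
$\{c\,t^{r^-}=t^{r^+}\}\subset\bA^\Lambda\times\bG_m$ by
\[
\lambda\cdot(t,c)=\big((\lambda_at_a)_a,\ \lambda^rc\big).
\]
By \eqref{E:ends}, the cosection $\sigma(c,1)$ over this scheme is $H$-invariant.

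\subsection{Geometric fibers}\label{S:fibers}

Let $(t,c)$ be a $\kappa$-point of the scheme just defined, and put $J=\{a:t_a=0\}$. The
equation says that $J$ has a positive element if and only if it has a negative one. So
\emph{$J$ is empty, equal to $\{0\}$, or two-sided}. If $J$ is empty there is no node.
Otherwise we can use $H(\kappa)$ to move $t$ to the point $t_J$ with coordinates $0$ on
$J$ and $1$ elsewhere.

Cut the half-plane along the rays through $m_a$ for $a\in J$ only. At $t=t_J$, the
product $e_me_{m'}$ is $e_{m+m'}$ if $m$ and $m'$ lie in a common cone, and is $0$
otherwise. The fiber of $\Spec E$ is thus a reduced union of toric surfaces, one for each
cone. Accordingly, $\sW_{t_J}$ is a chain made of the $y$-branch, then $|J|-1$ twisted
projective lines, then the $x$-branch. Its nodes $q_a$, for $a\in J$, occur in increasing
order and have stabilizers $\mu_{b_a}$.

On each component, the monomial with exponent $(i,n)$ is a rational section of $\cO(n)$,
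invertible away from the nodes. By \eqref{E:chart}, its order at $q_a$ is
\begin{equation}\label{E:orders}
an-i\ \text{ on the side facing the $y$-branch},\qquad i-an\ \text{ on the other side}.
\end{equation}
So $\cO(1)$ has degree $a'-a$ on the component joining $q_a$ to $q_{a'}$, and
$\sigma(c,1)$ has orders $-\min J$ and $\max J$ on the two branches. In summary,
\emph{a two-sided $J$ gives a relatively polarized bridge of type $J$, and $J=\{0\}$
gives an untwisted node at which the cosection is invertible.}

\begin{lemma}\label{L:isom}
Let $A=\kappa$ and $t=t_J$ with $J\neq\emptyset$. Every automorphism of
$(\sW_D,\cO(1))$ over $D$ that carries $\sigma(c,1)$ to $\sigma(c',1)$, with
$c,c'\in\kappa^\times$, is induced by a unique $\lambda\in H(\kappa)$ such that
$\lambda\cdot(t,c)=(t,c')$.
\end{lemma}

\begin{proof}
View the automorphism as an equivariant automorphism $\gamma$ of the $\bG_m$-torsor over
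$\sW_D$ given by $\Spec E\setminus V(E_{>0})$. It preserves both ends of the chain, hence
every component and every double curve.

We claim that on each component $\gamma^*$ multiplies the monomials by a character
$\bZ^2\to\kappa^\times$. Over the two branches this holds because $\gamma$ fixes $D$ and
rescales the generators \eqref{E:ends} by constants; over the $x$-branch the character is
trivial. On any other component, $\gamma$ preserves the open torus, so it takes a
monomial to a scalar times a monomial. The exponent is unchanged, because it is
determined by the orders along the two boundary curves.

The two characters that meet over $q_a$ agree on $m_a$, since $z_a$ is invertible there.
Their ratio is therefore $m\mapsto\lambda_a^{\ell_a(m)}$ for a unique
$\lambda_a\in\kappa^\times$. Starting from the $x$-branch, we obtain
\[
\gamma^*e_m=\prod_{a\in J}\lambda_a^{\ell_a(m)^+}\,e_m .
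\]
Put $\lambda_a=1$ for $a\notin J$, as we must if $\lambda$ is to fix $t$. From
$\gamma^*y=y$ we get $\lambda\in H(\kappa)$, and the formula says that $\gamma$ is the
action of $\lambda$. The invariance of the cosection gives $c'=\lambda^rc$.
\end{proof}

\section{Charts for relatively polarized curves}

We now insert the standard chain at every node of a versal stable curve. We show that
this gives an open substack of $\cQ$, and we deduce Theorem~\ref{T:main}.

\subsection{Construction of the charts}

By the deformation theory of stable curves \cite[\S1]{DM}, the stack $\Mbar$ is covered
by \'etale maps from affine schemes $U$ whose curve $C\to U$ has the following form.
There is a smooth map $(f_1,\dots,f_\nu)\colon U\to\bA^\nu$, and the singular locus of
$C\to U$ is $\Sigma=\bigsqcup_j\Sigma_j$ with $\Sigma_j\cong V(f_j)$. For each $j$ there
are \'etale $U$-morphisms
\[
C\longleftarrow N_j\longrightarrow\Spec\cO(U)[x,y]/(xy-f_j)
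\]
under which $V(x,y)\subset N_j$ maps isomorphically onto $\Sigma_j$. We fix such a $U$
and use a subscript $U$ for base change along $U\to\Mbar$. Define affine schemes
\begin{align*}
V&=\big\{(u,(t_j))\in U\times(\bA^\Lambda)^\nu\ :\ t_j^{\,b}=f_j(u)\text{ for all }j\big\},\\
Z&=\big\{(u,(t_j),(c_j))\in V\times\bG_m^\nu\ :\ c_j\,t_j^{r^-}=t_j^{r^+}\text{ for all }j\big\}.
\end{align*}
The torus $G=H^\nu$ acts on both.

By (F3), the pullbacks of the $\sW_{t_j}$ to the $N_j$ glue with $C\setminus\Sigma$ to a
proper morphism $\sC_V\to C_V$. By \eqref{E:chart} and \S\ref{S:fibers}, $\sC_V$ is a
semistable twisted curve over $V$ with stabilization $C_V$. Over $Z$, the pairs
$(\cO(1),\sigma(c_j,1))$ glue with the pair $(\cO,1)$ on $C\setminus\Sigma$, by
Lemma~\ref{L:sections}(2). The result is a $G$-equivariant family of anchored curves. It
lies in $\cP_\Lambda$ by \S\ref{S:fibers}; the total degree is $0$ because on the stable
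components the cosection vanishes only at the ends of bridges. We obtain a morphism
\[
\Phi\colon Z/G\longrightarrow(\cP_\Lambda)_U\subset\cQ_U .
\]

We will use (F3) again in the following form. Consider two triples over a point of $U$
with values in an Artinian local ring with residue field $\kappa$, both isomorphic to
$(C,\cO,1)$ away from $\Sigma$. There is a unique isomorphism between them over
$C\setminus\Sigma$. Hence \emph{an isomorphism between them over $C$ amounts to an
isomorphism over the local ring $D$ of $N_j$ at each node}, with no further condition.

\subsection{Deformation theory}

The first lemma is the usual versality of expanded degenerations.

\begin{lemma}\label{L:versal}
The morphism $V\to\fM_U$ defined by $\sC_V$ is smooth.
\end{lemma}

\begin{proof}
The scheme $V$ is smooth over $(\bA^\Lambda)^\nu$, and $\fM_U$ is \'etale over the smooth
stack $\fM$. So it is enough to show that, for $v\in V(\kappa)$ lying over $u$, the
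tangent space $T_vV$ surjects onto the first-order deformations of $\sC_v$.

By \eqref{E:chart}, the smoothing parameters of the nodes of $\sC_v$ are the $t_{j,a}$
that vanish at $v$. Their differentials are independent, so it remains to obtain the
locally trivial deformations. By (F1) these are the deformations of the normalization of
the coarse curve, marked by the preimages of the nodes. A line with two marked points is
rigid, so stabilization identifies them with the locally trivial deformations of $C_u$.
The latter are the vectors in $T_uU$ killed by $df_j$ whenever $f_j(u)=0$. Such a vector
has a lift to $T_vV$ that smooths no node: take $dt_j=0$ if $f_j(u)=0$, and solve
$d(t_j^{\,b})=df_j$ otherwise.
\end{proof}

\begin{prop}\label{P:smooth}
The morphism $\Phi\colon Z/G\to\cQ_U$ is smooth.
\end{prop}

\begin{proof}
We check the infinitesimal lifting criterion for $Z\to\cQ_U$. Let $A\to A/I$ be a small
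extension of Artinian local rings with residue field $\kappa$. Take a point of $Z(A/I)$
and an extension $(\sC,\cL,s)\in\cQ_U(A)$ of its image. By Lemma~\ref{L:versal}, we can
lift the $t_j$ to $A$ so that $\sC$ is the pullback of $\sC_V$, compatibly with the given
identification over $A/I$. The cosection $s$ is invertible away from $\Sigma$, since this
is true modulo $I$.

If $f_j$ is a unit in $A$, the equation for $c_j$ has a unique solution. Otherwise there
is a node on $N_j$, and over its local ring $D$ the curve $\sC$ is $\sW_D$. The closed
fiber of $\sW_D$ over $A$ is a chain of twisted lines with two affine ends, so it has
$H^1(\cO)=0$. Hence the given isomorphism $\cL\cong\cO(1)$ over $A/I$ lifts to $\sW_D$.
By Corollary~\ref{C:lift}, after multiplying the lift by an element of $1+ID$ we have
$s=\sigma(c_j,1)$, where $c_j$ lifts the given coordinate and satisfies its equation.

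We have found a point of $Z(A)$. The isomorphisms at the nodes identify its image with
$(\sC,\cL,s)$ and extend the identification over $A/I$.
\end{proof}

\subsection{Openness}

\begin{thm}\label{T:chart}
The substack $\cP_\Lambda$ is open in $\cQ$, hence in $\Anc$, and $\Phi$ is an
isomorphism $Z/G\cong(\cP_\Lambda)_U$.
\end{thm}

\begin{proof}
We show that $\Phi\colon Z/G\to\cQ_U$ is an open immersion, and then that its image
contains every geometric point of $(\cP_\Lambda)_U$. Bridges are oriented so that $p_+$
lies on the $x$-branch.

\medskip
\noindent\textbf{Step 1.} The morphism $\Phi$ is fully faithful on $\kappa$-points.
Indeed, take two points of $Z$ over $u\in U(\kappa)$ with isomorphic images, and work one
index $j$ at a time. If $f_j(u)\ne0$, there is no node and $H(\kappa)$ acts simply
transitively on the possible $(t_j,c_j)$. If $f_j(u)=0$, the two points have the same
zero set $J$, because $J$ is the type (or $\{0\}$ if there is no bridge). Move both to
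$t_j=t_J$ and apply Lemma~\ref{L:isom}.

Group schemes in characteristic $0$ are reduced, so the relative stabilizers of $\Phi$
are trivial and $\Phi$ is representable. It is also universally injective, and it is
smooth by Proposition~\ref{P:smooth}. It is therefore an open immersion.

\medskip
\noindent\textbf{Step 2.} Let $(\sC,\cL,s)$ be a $\kappa$-point of $(\cP_\Lambda)_U$ over
$u$. The number $\deg\cL=0$ is the total degree on the bridges minus the total order of
$s$ on the stable components. The orders at the ends of the bridges already cancel the
first term, so $s$ is invertible off the bridges. By faithfulness, $\sC$ is untwisted
there. At a node of $C_u$ without a bridge, we take $(t_j,c_j)=(t_{\{0\}},1)$.

Consider a bridge of type $J=\{a_0<\dots<a_h\}$. Define the \emph{age} of a line bundle
at a node to be the order, in $\bQ/\bZ$, of any nonzero rational section on the side
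facing the $y$-branch. Since the node is balanced, orders on the other side are congruent
to minus the age. The section $s^{-1}$ shows that $\cL$ has age $a_0$ at $p_-$. The
orders of a rational section on a component add up to the degree, so the ages at the
successive nodes are $a_0,\dots,a_h$. By faithfulness, the stabilizers have orders
$b_{a_0},\dots,b_{a_h}$. Taking $t_j=t_J$ for each bridge, we conclude from (F1) that
$\sC$ is isomorphic over $C_u$ to a fiber of $\sC_V$.

On $\sW_D$, the bundle $\cL\otimes\cO(-1)$ has age $0$ at every node and degree $0$ on
every proper component, by \eqref{E:orders}. It thus descends to the coarse curve and is
trivial on each component. The curve is a chain, so $\cL\cong\cO(1)$ on $\sW_D$. Now $s$
and $\sigma(1,1)$ both vanish on the bridge and have the same orders on the two branches.
So $s=w_\pm\,\sigma(1,1)$ on the branches, for units $w_\pm$. Put
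$c_j=w_-(p_-)/w_+(p_+)$. Then $w_-/c_j$ and $w_+$ glue to a unit $w\in D$, and
$s=w\,\sigma(c_j,1)$. Absorbing $w$ into the isomorphism $\cL\cong\cO(1)$ shows that
$(\sC,\cL,s)$ is in the image of $\Phi$.
\end{proof}

\begin{coroll}\label{C:gms}
The stack $\cP_\Lambda$ is of finite type with affine diagonal, and
$\cP_\Lambda\to\overline{M}_g$ is a good moduli space. In particular, $\cP_\Lambda$ is
$\Theta$- and $S$-complete.
\end{coroll}

\begin{proof}
We claim that $\cO(Z)^G=\cO(U)$. The map $\cO(U)\to\cO(Z)$ is injective, since $Z\to U$
has the section given by $t_{j,0}=f_j$ and all other coordinates equal to $1$. As $G$ is
a torus, $\cO(Z)^G$ is spanned over $\cO(U)$ by invariant monomials, and we may consider
one index $j$ at a time. A monomial $t^ec^q$ is $H$-invariant exactly when $e+qr=pb$ in
$\bZ^\Lambda$ for some $p\in\bZ$. The coordinate $a=0$ gives $p=e_0\ge0$. If $q\ge0$,
then $e\ge qr^-$, and on $Z$ we have
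\[
t^ec^q=t^{e-qr^-}(c\,t^{r^-})^q=t^{e+qr}=f^p .
\]
If $q<0$, the same computation works with the relation $c^{-1}t^{r^+}=t^{r^-}$. This
proves the claim.

By Theorem~\ref{T:chart}, the morphism $\cP_\Lambda\to\Mbar$ is therefore of finite type
with affine diagonal, and its pushforward is exact on quasi-coherent sheaves and
preserves the structure sheaf. The coarse space map $\Mbar\to\overline{M}_g$ has the same
properties in characteristic $0$. So the composite is a good moduli space \cite{Alper}.
The last assertion is (F4).
\end{proof}

\subsection{The proof of Theorem~\ref{T:main}}

\begin{proof}
Let $X$ be the union of the members of $\cB$. By Hypothesis~\ref{H}, $X=-X$ and $\cB$
consists of all two-sided subsets of $X$. So \eqref{E:star} holds exactly when $X$ is
empty or contains $0$.

Let $\cP$ be the filtered union of the $\cP_\Lambda$ with $\Lambda\subset X\cup\{0\}$. It
is open in $\Anc$ by Theorem~\ref{T:chart}. It is $\Theta$- and $S$-complete by
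Corollary~\ref{C:gms}, because the test stacks are quasi-compact, with or without
$\mathfrak{o}$. If $\cB$ is finite, then $\cP=\cP_{X\cup\{0\}}$ is bounded and has good
moduli space $\overline{M}_g$. When \eqref{E:star} holds we have $\PM^\cB=\cP$, which
proves (1) and (2) in that case.

\medskip
Suppose from now on that \eqref{E:star} fails. Then $\PM^\cB\subset\cP$ is the locus
where no bridge has $0$ in its type. In a chart $Z/G$, it is the complement of the closed
sets
\[
V(t_{j,0})\cap V\Big(\prod_{a\ne0}t_{j,a}\Big),\qquad j=1,\dots,\nu .
\]
So it is open, and it is bounded when $\cB$ is finite.

For $\Theta$-completeness, we must show that a map $\Theta_R\to\cP$ that sends
$\Theta_R\setminus\mathfrak{o}$ into $\PM^\cB$ also sends $\mathfrak{o}$ there. As
$\Mbar$ has finite inertia, the induced map to $\Mbar$ factors through $\Spec R$
\cite[Lem.~3.6]{AHH}. After strictly henselizing $R$, we thus have a map
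$\Theta_R\to Z/G$ with $f_j\in R$. Suppose that for some $j$ the preimages $Y$ of
$V(t_{j,0})$ and $Y'$ of $V(\prod_{a\neq0}t_{j,a})$ both contain $\mathfrak{o}$. Each has
codimension at most one, and $Y\cup Y'=V(f_j)$. If $f_j\ne0$, then both equal
$\{\pi=0\}$. If $f_j=0$, then one of them is all of $\Theta_R$. In both cases $Y\cap Y'$
contains a point other than $\mathfrak{o}$, a contradiction. This completes (1).

For (3), pick a positive $a\in X$ and let $\Lambda=\{-a,0,a\}$. Take a chart with
$\nu=1$ around a curve with one node, and let $R=\kappa[[\pi]]$. Since $f_1$ is smooth,
there is a point of $U(R)$ with $f_1=\pi^{2b_a}$. The formulas
\[
t_{-a}=t_a=\alpha,\qquad t_0=\beta^{2b_a},\qquad c=1
\]
satisfy the equations of $Z$, and they are equivariant for the cocharacter
$(1,-2b_a,1)$ of $H$. They define a map $\ST_R\to\cP$. Away from $\mathfrak{o}$ the zero
set of $t$ is $\emptyset$, $\{0\}$ or $\{-a,a\}$, so $\ST_R\setminus\mathfrak{o}$ maps to
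$\PM^\cB$. At $\mathfrak{o}$ there is a bridge of type $\{-a,0,a\}\notin\cB$. Extensions
in $\cP$ are unique, so there is no extension in $\PM^\cB$. Hence $\PM^\cB$ is not
$S$-complete, and for finite $\cB$ it has no separated good moduli space, by (F4).
\end{proof}

\end{document}
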